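\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathscr D}
\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}
\newcommand{\e}{\varepsilon}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\uCM}{\underline{\mathsf{CM}}^{\Z}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\RHom}{\mathrm R\mathcal Hom}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\grmod}{\mathsf{grmod}}
\DeclareMathOperator{\GrMod}{\mathsf{GrMod}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Hom}{Hom}
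\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Derived categories of skew Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth noncommutative quadric hypersurface is known to carry a full strong exceptional sequence. We show that such sequences also occur in every higher degree. Let $\zeta$ be a primitive $d$-th root of unity, let $S$ be the algebra on $x_1,\dots,x_n$ with relations $x_jx_i=\zeta x_ix_j$ for $i<j$, and let $A=S/(x_1^d+\dots+x_n^d)$. Then $\mathsf{D^b}(\mathsf{qgr}\,A)$ has a full exceptional sequence of length $n-d+(d-1)2^{n-1}$, and an explicit strong one whenever $d\le n$. We also extend the derived classification of $(\pm1)$-skew quadrics from $n=3,4$ to all $n\ge3$: the derived category determines the associated graph up to switching. The analogous classification holds in every degree $d$ when $n\ge5$ and $n\ne d$.
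\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In all that follows, $k$ is an algebraically closed field and $d\ge2$ is an integer invertible in $k$.

A full strong exceptional sequence identifies the derived category of a variety with that of a finite-dimensional algebra. Projective spaces have such sequences, and so do smooth quadrics by Kapranov \cite{Kap}. Over $\mathbb C$, a smooth hypersurface of positive dimension and degree at least three has a nonzero Hodge number off the diagonal, unless it is a cubic surface. It then has no full exceptional sequence. This paper shows that skew hypersurfaces behave differently.

\begin{ntn}\label{nota}
Let $q=(q_{ij})$ be an $n\times n$ matrix with $q_{ii}=q_{ij}q_{ji}=q_{ij}^d=1$.
\begin{enumerate}
\item $S_q=k\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i)$, with $\deg x_i=1$.
\item $A_q=S_q/(f)$, where $f$ is the central element $x_1^d+\dots+x_n^d$. We call $A_q$ a \emph{skew Fermat hypersurface}.
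\item $q$ and $q'$ are \emph{switching equivalent} if they have the same size and $q'_{\sigma(i)\sigma(j)}=\lambda_i^{-1}\lambda_jq_{ij}$ for some permutation $\sigma$ and some $\lambda_i\in\mu_d$.
\item For a primitive $d$-th root of unity $\zeta$, the matrix $q_\zeta$ has all entries below the diagonal equal to $\zeta$.
\item For $A=A_q$, we write $\qgr A$ for the quotient of $\grmod A$ by the finite-dimensional modules, $\pi$ for the quotient functor, and $\cA$ for $\pi A$. The stable category of graded maximal Cohen--Macaulay modules is $\uCM(A)$.
\end{enumerate}
\end{ntn}

For $d=2$, the matrix $q$ encodes a graph, and (3) is switching (or mutation) of graphs. The following theorem of Ueyama is our starting point.

\begin{thm}[{\cite[Theorems 3.21 and 4.6, Example 3.25]{Ue}}]\label{thm.U}
Let $d=2$, $n\ge3$ and $A=A_q$.
\begin{enumerate}
\item $\Db(\qgr A)$ has a full strong exceptional sequence $(\cA(-n+3),\dots,\cA,\cX_1,\dots,\cX_{2^r})$, where the $\cX_i$ come from maximal Cohen--Macaulay modules and $r$ is the nullity of a matrix over $\mathbb F_2$.
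\item For $n=3$ and for $n=4$, the category $\Db(\qgr A)$ determines $q$ up to switching equivalence.
\end{enumerate}
\end{thm}

The existence statement has since been extended to all smooth noncommutative quadric hypersurfaces. Iyama, Kimura and Ueyama \cite[Theorem 9.8]{IKU} did this with syzygies of the trivial module. Chen, Li and Wu \cite[Theorem 3.4]{CLW} did it with a sequence of the same form as in (1). These results are confined to degree two, where $\uCM(A)$ is semisimple. To go beyond that degree we use the following operation.

\begin{dfn}
A matrix $q$ of size $n\ge2$ is a \emph{splitting} of its upper left block of size $n-1$ if $q_{n,n-1}$ is a primitive $d$-th root of unity and $q_{nj}=q_{n-1,j}$ for $j\le n-2$. A matrix is \emph{of tree type} if it arises from the $1\times1$ matrix by splittings and switching equivalences.
\end{dfn}

For example, $q_\zeta$ is of tree type. Our main result is as follows.

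\begin{thm}[Theorem \ref{thm.main}]\label{thm.main.i}
Let $n\ge2$ and $A=A_q$.
\begin{enumerate}
\item If $q$ is of tree type, then $\Db(\qgr A)$ has a full exceptional sequence of length
\[ n-d+(d-1)2^{n-1}. \]
\item If $q=q_\zeta$, then $\uCM(A)$ has a full strong exceptional sequence of length $(d-1)2^{n-1}$.
\item If $q=q_\zeta$ and $d\le n$, then $\Db(\qgr A)$ has a full strong exceptional sequence. Hence $\Db(\qgr A)\cong\Db(\fmod\Lambda)$ for a finite-dimensional algebra $\Lambda$ of finite global dimension.
\end{enumerate}
\end{thm}

The sequence in (3) consists of $n-d$ twists of $\cA$ and of translates of objects $\pi(A/\ell^jA)(-b)$, for explicit linear forms $\ell$. For $d=2$ these are, up to degree shift, the modules of \cite[Example 3.26]{Ue}. Part (1) also covers $d>n$, where the canonical bundle is ample.

Some hypothesis on $q$ is needed when $d\ge3$. If coordinate sections are taken into account, then tree type is exactly the right one for cubics, and for curves and surfaces of odd degree. For $I\subset\{1,\dots,n\}$, let $q|_I$ be the principal submatrix indexed by $I$.

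\begin{thm}[Theorem \ref{thm.conv}]
Let $n\ge3$. Assume that $d=3$, or that $d$ is odd and $n\le4$. Then $q$ is of tree type if and only if $\Db(\qgr A_{q|_I})$ has a full exceptional sequence whenever $|I|\ge3$. For $d=3$, this means that $q$ is switching equivalent to $q_\zeta$, and all these sequences can be chosen strong.
\end{thm}

Finally, we remove the restriction on $n$ from Theorem \ref{thm.U}(2).

\begin{thm}[Theorem \ref{thm.class}]\label{thm.class.i}
Let $q$ and $q'$ have sizes $n,n'\ge3$. Assume that $d=2$, or that $n\ge5$ and $n\ne d$. Then $\Db(\qgr A_q)\cong\Db(\qgr A_{q'})$ if and only if $q$ and $q'$ are switching equivalent.
\end{thm}

For general $d$, the bound $n\ge5$ is sharp (Remark \ref{rem.sharp}).

Several earlier ideas enter the proofs. Our decomposition of $\uCM(A)$ under splitting is in the spirit of Kn\"orrer periodicity \cite{Kn,CKMW}. The sequence in Theorem \ref{thm.main.i}(2) resembles the tilting objects of Brieskorn--Pham singularities \cite{FU,HIMO}, which use a finer grading group. As in \cite{Ue,HIMO}, Orlov's theorem leads from $\uCM(A)$ to $\Db(\qgr A)$. Viewing skew Fermat hypersurfaces as orbifolds with discrete torsion goes back to Berenstein and Leigh \cite{BL}; see also \cite{Kan}. Switching classifies the graded module categories of the ambient algebras $S_q$ by work of Higashitani and Ueyama \cite{HU1,HU2}. Theorem \ref{thm.class.i} is inspired by the reconstruction theorem of Bondal and Orlov \cite{BO}. A noncommutative version of that theorem is studied in \cite{Miz}; we do not use it.

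Some cases remain open. We do not know whether the sequence in Theorem \ref{thm.main.i}(1) can always be chosen strong, even for $q_\zeta$ with $d>n$. We do not show that $\Lambda$ can be chosen extremely Fano, as it can for the quadrics of \cite{Ue}. The case $n=d$ of the classification is not treated.

\section{Preliminaries}

\subsection{Basic Notation}

Modules over graded algebras are graded right modules, and $\Hom$ and $\Ext$ refer to maps of degree zero. Equivalences are $k$-linear. The algebra $A_q$ is noetherian AS-Gorenstein of dimension $n-1$ and Gorenstein parameter $n-d$.

In a triangulated category, put $\Hom^\bullet(E,F)=\bigoplus_p\Hom(E,F[p])$. A sequence $(E_1,\dots,E_m)$ is \emph{exceptional} if $\Hom^\bullet(E_i,E_i)=k$ and $\Hom^\bullet(E_j,E_i)=0$ for $i<j$. It is \emph{full} if it generates the category, and \emph{strong} if every $\Hom^\bullet(E_i,E_j)$ lies in degree $0$. Semi-orthogonal decompositions are ordered in the same way.

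We use mutations \cite{Bo}. Suppose that all spaces $\Hom^\bullet$ are finite-dimensional. In a full exceptional sequence, an adjacent pair $(E,F)$ may be replaced by $F$ followed by the cone of $E\to\Hom^\bullet(E,F)^*\otimes F$. In particular, any subsequence can be moved unchanged to the front.

\begin{lem}\label{lem.sw}
If $q$ and $q'$ are switching equivalent, then $\GrMod A_q\cong\GrMod A_{q'}$. Hence the two algebras have equivalent categories $\qgr$ and $\uCM$.
\end{lem}

\begin{proof}
We may assume $\sigma=1$. The Zhang twist of $S_q$ by $x_i\mapsto\lambda_ix_i$ is $S_{q'}$, and $f$ becomes $\sum\pm x_i^d$. Rescale the variables and apply \cite[Theorem 3.1]{Zh}.
\end{proof}

\subsection{Stable Categories}

Let $A=A_q$. Following Buchweitz \cite{Bu}, we identify $\uCM(A)$ with the quotient of $\Db(\grmod A)$ by the perfect complexes, and write $\uHom_A$ for its morphism spaces. This category is Krull--Schmidt. If $F$ is a complete resolution of $M$, then $\uHom_A(M,N[p])=H^p\Hom(F,N)$ for $N\in\grmod A$.

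Let $\phi\colon A'\to A$ be a graded homomorphism of skew Fermat hypersurfaces making $A$ a free left $A'$-module. Then $\phi^*=-\otimes_{A'}A$ preserves complete resolutions and induces a functor $\uCM(A')\to\uCM(A)$. If the restriction of $N\in\grmod A$ along $\phi$ is a direct sum of finitely generated modules $N_i$, then adjunction gives
\begin{equation}\label{eq.adj}
\uHom_A^\bullet(\phi^*M,N)\cong\bigoplus_i\uHom_{A'}^\bullet(M,N_i).
\end{equation}

\begin{lem}\label{lem.gen}
The modules $k(m)$, $m\in\Z$, generate $\uCM(A)$ as a thick subcategory. All spaces $\uHom_A^\bullet(M,N)$ are finite-dimensional.
\end{lem}

\begin{proof}
Let $x=x_i$, and let $C\subset A$ be the skew polynomial algebra generated by the other variables. Then $x^d\in C$, and $A$ is free over $C$ on $1,\dots,x^{d-1}$. Thus $M\otimes_CA$ is perfect for every $M\in\grmod A$. The map
\[ M(-d)\to M\otimes_CA,\qquad v\mapsto\sum_{m=0}^{d-1}vx^m\otimes x^{d-m} \]
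is $A$-linear, because $x^d\in C$ is central in $A$ and $q_{ij}^d=1$. Its composite with multiplication is $d\,x^d$. So $x^d\colon M(-d)\to M$ vanishes in $\uCM(A)$, and $M$ is a summand of its cone. The kernel and cokernel of this map are killed by $x^d$. Taking $i=1,\dots,n$ in turn, we find that $M$ lies in the thick subcategory generated by finite-dimensional modules.

In a minimal complete resolution, the lowest degree of a generator increases strictly to the left. By duality, the highest degree decreases strictly to the right. Each degree therefore occurs finitely often, so $\uHom_A^\bullet(M,k(m))$ is finite-dimensional. The second assertion now follows from the first.
\end{proof}

\subsection{Orlov's Theorem}

Let $\sT\subset\Db(\grmod A)$ consist of the complexes $M$ whose cohomology vanishes in negative internal degrees and which satisfy $\Hom^\bullet(M,A(-i))=0$ for all $i\ge0$.

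\begin{thm}[{\cite[Theorem 2.5 and its proof]{Or}}]\label{thm.O}
Put $a=n-d$. The natural functor $\sT\to\uCM(A)$ is an equivalence.
\begin{enumerate}
\item If $a\ge0$, then $\pi$ is fully faithful on $\sT$ and $\Db(\qgr A)=\langle\cA(-a+1),\dots,\cA,\pi\sT\rangle$.
\item If $a<0$, then $\uCM(A)=\langle k,k(-1),\dots,k(a+1),\sD\rangle$ with $\sD\cong\Db(\qgr A)$.
\end{enumerate}
In both cases the listed objects form an exceptional sequence.
\end{thm}

\subsection{Twisted Equivariant Sheaves}\label{sec.tw}

Let $n\ge3$. Let $X\subset\PP^{n-1}$ be the usual Fermat hypersurface of degree $d$, with coordinate ring $R$. The group $G=\mu_d^n/\mu_d$ acts faithfully on $X$. Its character group is $L=\{u\in(\Z/d)^n\mid\sum u_i=0\}$. Define an alternating pairing on $L$ by
\[ \beta(u,v)=\prod_{i,j}q_{ij}^{u_iv_j}. \]
It determines $q$ up to switching: we can normalize $q_{in}=1$ for all $i$, and then $q_{ij}=\beta(e_i-e_n,e_j-e_n)$.

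Let $L_0$ be the radical of $\beta$, and let $H\subset G$ be the annihilator of $L_0$. Then $\beta$ is nondegenerate on $\widehat H=L/L_0$. Let $\rho\colon X\to Z=X/H$ be the quotient map. A $2$-cocycle $\alpha\colon H\times H\to k^\times$ defines a crossed product $\cR=\rho_*\cO_X\rtimes_\alpha H$. The category $\coh\cR$ of coherent left $\cR$-modules is the category of $\alpha$-twisted $H$-equivariant coherent sheaves on $X$.

\begin{lem}\label{lem.tw}
There is a cocycle $\alpha$ such that $\qgr A_q\cong\coh\cR$, with $\cA$ corresponding to a vector bundle of rank $\sqrt{|H|}$ on $X$. The subgroup $H\subset G$ and the class $[\alpha]\in H^2(H,k^\times)$ determine $\beta$.
\end{lem}

\begin{proof}
Take a twisted group algebra $\bigoplus_{u\in\widehat H}kt_u$ with $t_ut_v=\beta(u,v)t_vt_u$. By nondegeneracy it is $\End(W)$, where $\dim W=\sqrt{|H|}$. For $h\in H$, define $u_h\in\widehat H$ by $\beta(u_h,v)=v(h)^{-1}$ for all $v$. Then $h\mapsto t_{u_h}$ is a projective representation of $H$ on $W$. Let $\alpha$ be its cocycle. We have
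\[ \alpha(h,h')/\alpha(h',h)=\beta(u_h,u_{h'})=u_{h'}(h)^{-1}. \]
So $[\alpha]$ determines the isomorphism $h\mapsto u_h$, and hence $\beta$.

The Veronese subalgebra $A_q^{(d)}$ is the twist of the $L$-graded algebra $R^{(d)}$ by a cocycle with commutator $\beta$. Cocycles of a finite abelian group with values in $k^\times$ are cohomologous when they have the same commutator. Therefore
\[ A_q^{(d)}\cong\bigoplus_{u\in L}R^{(d)}_u\otimes t_u=(R^{(d)}\otimes\End W)^H. \]
By \cite[Proposition 5.10]{AZ} and Serre's theorem, $\qgr A_q$ is the category of coherent right modules over $\cB=(\rho_*\cO_X\otimes\End W)^H$. Put $\cV=\cO_X\otimes W$. The twisted group algebra $k_\alpha H$ is $\End W$, so $\cR\cong\cV^{\dim W}$ as left modules. Hence $\cV$ is locally a progenerator, and its sheaf of endomorphisms is $\cB$. Morita theory finishes the proof.
\end{proof}

Since $|H|$ is invertible in $k$, morphisms in $\Db(\coh\cR)$ are the $H$-invariant morphisms in $\Db(\coh X)$. In particular, $\qgr A_q$ has global dimension $n-2$, and the Serre functor is $\mathbb S=-\otimes\omega_X[n-2]$.

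\section{Skew Fermat Hypersurfaces}

\subsection{Splitting a Variable}\label{sec.split}

Let $q$ be a splitting of $q'$. Put $A=A_q$, $A'=A_{q'}$, $y=x_{n-1}$, $w=x_n$ and $\zeta=q_{n,n-1}$. Let $\tau$ be the automorphism $x_j\mapsto q_{nj}x_j$ of $A'$. For $x\in A'_1$, let $\partial(x)$ be the coefficient of $y$ in $x$.

Since $wy=\zeta yw$, the quantum binomial formula gives $(y+\zeta^iw)^d=y^d+w^d$. So for $i=0,1$ there is a homomorphism
\[ \phi_i\colon A'\to A,\qquad y\mapsto y+\zeta^iw,\qquad x_j\mapsto x_j\quad(j\le n-2). \]
Through $\phi_i$, the algebra $S_q$ is free over $S_{q'}$ on either side, with basis $1,w,w^2,\dots$. Hence the same holds for $A$ over $A'$.

For a graded $A'$-module $N$, define an $A'$-module $BN=N\oplus Nw$, with $\deg w=1$, by
\begin{equation}\label{eq.B}
(v+v'w)\cdot x=vx+\bigl(v'\tau(x)+(\zeta-1)\partial(x)v\bigr)w\qquad(x\in A'_1).
\end{equation}
The next proof shows that this is a module structure.

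\begin{lem}\label{lem.res}
Let $N\in\grmod A'$. The restriction of $\phi_i^*N$ along $\phi_j$ is the direct sum of a family of finitely generated modules of finite projective dimension and of
\[ N\ \text{ if }i=j,\qquad BN\ \text{ if }(i,j)=(0,1),\qquad 0\ \text{ if }(i,j)=(1,0). \]
\end{lem}

\begin{proof}
Write $\phi_i^*N=\bigoplus_{m\ge0}Nw^m$. Checking on the variables, we find for $x\in A'_1$ that
\begin{equation}\label{eq.act}
w^m\phi_j(x)=\phi_i(\tau^m(x))w^m+(\zeta^j-\zeta^{m+i})\partial(x)w^{m+1}.
\end{equation}
The scalar $\zeta^j-\zeta^{m+i}$ vanishes exactly when $m\equiv j-i\pmod d$. Cutting the sum after each such $m$ decomposes the restricted module into blocks. In the three cases of the lemma, the first block is $N$, is $BN$, or has $d$ terms. Every later block has $d$ terms.

Let $C\subset A'$ be generated by $x_1,\dots,x_{n-2}$. Consider a block with $d$ terms starting at $Nw^m$. This first term is a finitely generated $C$-submodule. By \eqref{eq.act}, the natural map from
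\[ Nw^m\otimes_CA'=\bigoplus_{l=0}^{d-1}Nw^m\otimes y^l \]
to the block is triangular with nonzero scalars on the diagonal. So the block is induced from $C$, which has finite global dimension.
\end{proof}

Put $P_i=\phi_i^*k$; it has basis $1,w,w^2,\dots$. By \eqref{eq.act}, the generator $w$ of $(P_0)_{\ge1}$ is killed by $\phi_1(A'_1)$. Comparing dimensions, we obtain an exact sequence
\begin{equation}\label{eq.pt}
0\to P_1(-1)\to P_0\to k\to0.
\end{equation}

\begin{prop}\label{prop.sod}
The functors $\phi_0^*,\phi_1^*\colon\uCM(A')\to\uCM(A)$ are fully faithful, and
\[ \uCM(A)=\langle\phi_1^*\uCM(A'),\ \phi_0^*\uCM(A')\rangle. \]
Moreover, $\uHom_A^\bullet(\phi_1^*M,\phi_0^*N)\cong\uHom_{A'}^\bullet(M,BN)$ for $M,N\in\grmod A'$.
\end{prop}

\begin{proof}
Everything except generation follows from \eqref{eq.adj} and Lemma \ref{lem.res}. The two images are semi-orthogonal and idempotent complete, so the triangulated subcategory they generate is thick. It contains every $k(m)$ by \eqref{eq.pt}. Now apply Lemma \ref{lem.gen}.
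\end{proof}

\subsection{Exceptional Sequences}

We keep the notation of Section \ref{sec.split}.

\begin{prop}\label{prop.ind}
If $\uCM(A')$ and $\Db(\qgr A')$ have full exceptional sequences, then so do $\uCM(A)$ and $\Db(\qgr A)$.
\end{prop}

\begin{proof}
For $\uCM(A)$, use Proposition \ref{prop.sod}. If $d\le n$, then Theorem \ref{thm.O}(1) settles $\Db(\qgr A)$.

Suppose that $r=d-n\ge1$. By Theorem \ref{thm.O}(2), $\uCM(A')$ has a full exceptional sequence beginning with $k,k(-1),\dots,k(-r)$. Apply $\phi_1^*$ and $\phi_0^*$ to it and mutate. This gives a full exceptional sequence in $\uCM(A)$ beginning with
\[ P_1,P_1(-1),\dots,P_1(-r),\ P_0,P_0(-1),\dots,P_0(-r). \]
Let $0\le i<j\le r$. The module $Bk(-i)$ is an extension of $k(-i)$ by $k(-i-1)$. Hence
\[ \uHom_A^\bullet(P_1(-j),P_0(-i))\cong\uHom_{A'}^\bullet(k(-j),Bk(-i))\cong
\begin{cases}k\text{ in degree }0&\text{if }j=i+1,\\0&\text{if }j\ge i+2.\end{cases} \]
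We may therefore reorder the initial segment as
\[ P_1,\ \ P_1(-1),P_0,\ \ P_1(-2),P_0(-1),\ \ \dots,\ \ P_1(-r),P_0(-r+1),\ \ P_0(-r). \]
For $0\le i<r$, the inclusion $P_1(-i-1)\to P_0(-i)$ from \eqref{eq.pt} has cone $k(-i)$. This cone is exceptional, hence indecomposable, so the inclusion is nonzero in $\uCM(A)$. Mutation thus turns the pair $(P_1(-i-1),P_0(-i))$ into $(P_0(-i),k(-i))$.

The resulting full exceptional sequence contains $k,k(-1),\dots,k(-r+1)$ as a subsequence. Move it to the front. The remaining objects form a full exceptional sequence in the category $\sD\cong\Db(\qgr A)$ of Theorem \ref{thm.O}(2).
\end{proof}

\subsection{Graded Maximal Cohen--Macaulay Modules}

We begin with one variable. Let $\Gamma=k[y]/(y^d)$. For integers $b,c$ with $0\le c-b\le d$, put
\[ M(b,c)=(k[y]/(y^{c-b}))(-b), \]
and call $b+c$ its \emph{weight}. The indecomposable objects of $\uCM(\Gamma)$ are the $M(b,c)$ with $0<c-b<d$. We have $M(b,c)[1]\cong M(c-d,b)$, so $[1]$ lowers the weight by $d$. Formula \eqref{eq.B}, with $\tau(y)=\zeta y$, defines a functor $B$ on graded $\Gamma$-modules. It preserves direct sums and free modules.

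\begin{lem}\label{lem.one}
Let $M=M(b,c)$ and $M'=M(b',c')$ be indecomposable in $\uCM(\Gamma)$.
\begin{enumerate}
\item If $\uHom_\Gamma(M,M')\ne0$, then $0\le(b+c)-(b'+c')\le d-2$. The difference is $0$ only if $M=M'$.
\item For any $m$, the indecomposables of weights $m$ and $m+1$ generate $\uCM(\Gamma)$.
\item $BM\cong M(b,c+1)\oplus M(b+1,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonzero map $M\to M'$ requires $b'\le b<c'\le c$. It lifts to the projective cover of $M'$ unless $c<b'+d$. These inequalities give the claim.

(2) Use the exact sequences
\[ 0\to M(b+1,c+1)\to M(b,c+1)\oplus M(b+1,c)\to M(b,c)\to0. \]

(3) We may assume $b=0$. In $BM$ we have $1\cdot y^m=y^m+(\zeta^m-1)y^{m-1}w$. Since $0<c<d$, it follows that $1\cdot y^c\ne0$. The module $BM$ lies in degrees $0,\dots,c$ and is generated by $1$ and $w$. So it is the direct sum of $M(0,c+1)$ and a cyclic module, and the Hilbert series identifies the latter as $M(1,c)$.
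\end{proof}

Now let $A=A_{q_\zeta}$ in $n$ variables. For $\e=(\e_2,\dots,\e_n)\in\{0,1\}^{n-1}$, put $|\e|=\sum\e_i$ and
\[ \ell_\e=\sum_{i=1}^n\zeta^{\e_2+\dots+\e_i}x_i=\phi_{\e_n}\cdots\phi_{\e_2}(x_1). \]
Thus $y\mapsto\ell_\e$ defines a homomorphism $\Gamma\to A$ making $A$ free on either side. For a $\Gamma$-module $M$, let $M_\e$ be the induced $A$-module. In particular,
\[ M_\e(b,c)=(A/\ell_\e^{\,c-b}A)(-b), \]
and we again call $b+c$ its weight.

\begin{prop}\label{prop.CM}
Fix $m\in\Z$. The $(d-1)2^{n-1}$ modules
\begin{equation}\label{eq.T}
M_\e(b,c)\qquad\text{with}\quad 0<c-b<d,\quad b+c-|\e|\in\{m,m+1\},
\end{equation}
ordered by decreasing weight, form a full strong exceptional sequence in $\uCM(A)$. A nonzero morphism between distinct members strictly lowers the weight.
\end{prop}

\begin{proof}
The sequence generates by Proposition \ref{prop.sod} and Lemma \ref{lem.one}(2).

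We claim that, up to free summands, the restriction of $M_\e$ along $y\mapsto\ell_\delta$ is $B^{|\delta|-|\e|}M$ if $\e\le\delta$ componentwise, and is zero otherwise. This follows from Lemma \ref{lem.res} by induction on $n$, using two observations. First, $A'$-modules of finite projective dimension restrict to free $\Gamma$-modules, since $\Gamma$ is self-injective. Second, for $q=q_\zeta$ the automorphism $\tau$ multiplies every linear form by $\zeta$, and $\partial(\ell)\ne0$ for the forms $\ell\in A'_1$ in question. So \eqref{eq.B} shows, after rescaling $w$, that $B$ commutes with restriction along $y\mapsto\ell$.

Let $M'_\delta$ and $M_\e$ belong to \eqref{eq.T}, with weights $\kappa'$ and $\kappa$. By the claim and \eqref{eq.adj}, there are no morphisms $M'_\delta\to M_\e[p]$ unless $\e\le\delta$, and then
\[ \uHom_A(M'_\delta,M_\e[p])\cong\uHom_\Gamma(M',B^{|\delta|-|\e|}M[p]). \]
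By Lemma \ref{lem.one}(3), all indecomposable summands of the target have weight $\kappa+|\delta|-|\e|-pd$. Subtracting this from $\kappa'$ gives an element of $pd+\{-1,0,1\}$. For $p\ne0$ it lies outside $[0,d-2]$, so the space vanishes by Lemma \ref{lem.one}(1). For $p=0$, a nonzero morphism forces $\kappa'\ge\kappa+|\delta|-|\e|$. Hence $\kappa'>\kappa$ unless $\delta=\e$ and $M'=M$. In that case the space is $k$.
\end{proof}

\subsection{Main Result}

Let $A=A_{q_\zeta}$, and assume that $a=n-d\ge0$. We lift the sequence \eqref{eq.T} to $\Db(\qgr A)$.

Consider the modules $M_\e(b,c)$ with $0<c-b\le d$. They include $M_\e(b,b+d)=A(-b)$, of weight $2b+d$. They are induced from $\Gamma$, hence maximal Cohen--Macaulay. The left annihilator of $\ell_\e^{\,c-b}$ is $A\ell_\e^{\,d-c+b}$. Therefore
\begin{equation}\label{eq.dual}
\Hom^\bullet(M_\e(b,c),A(-i))=0\qquad\text{for }i>c-d.
\end{equation}
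Consequently,
\begin{equation}\label{eq.fac}
\text{a nonzero map $M_\delta(b,c)\to M_\e(b',c')$ factors through a free module only if $c-d\ge b'$.}
\end{equation}
Call $M_\e(b,c)$ \emph{good} if $b\ge0$ and $c<n$, and \emph{inert} if $b\ge a$ and $c<d$. Inert modules are good, and $A(-i)$ is good exactly when $0\le i<a$.

\begin{lem}\label{lem.good}
Let $M$ and $M'$ be good.
\begin{enumerate}
\item $\Hom(\pi M,\pi M'[p])\cong\Ext^p(M,M')$ for all $p$.
\item The map $\Ext^p(M,M')\to\uHom_A(M,M'[p])$ is injective if $p\ne0$, or if one of $M,M'$ is inert.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By local duality \cite{Jo}, the only local cohomology module of $M'$ is $H^{n-1}_{\mathfrak m}(M')$, and its degree $j$ part is dual to $\Hom(M',A(-a-j))$. By \eqref{eq.dual}, this vanishes for $j\ge0$. Since $M$ has a free resolution generated in degrees $\ge0$, we get $\Hom^\bullet(M,\mathrm R\Gamma_{\mathfrak m}M')=0$. This proves (1), because $\Hom^\bullet(\pi M,\pi M')$ is the space of morphisms from $M$ to the cone of $\mathrm R\Gamma_{\mathfrak m}M'\to M'$.

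(2) The map is bijective for $p>0$, and its source is zero for $p<0$. For $p=0$, use \eqref{eq.fac}.
\end{proof}

\begin{lem}\label{lem.choice}
Put $h=\lfloor n/2\rfloor$ and take $m=h-1$ in \eqref{eq.T}. Then each member of \eqref{eq.T} is good, or is isomorphic in $\uCM(A)$ to $M[\pm1]$ with $M$ inert. If $n\ge2d-2$, all members are good.
\end{lem}

\begin{proof}
Let $T=M_\e(b,c)$ be a member. Then $h-1\le b+c\le h-1+n$.

Suppose that $b<0$. Then $h\le c\le d-2$, so $a\le n-h-2<c$. Hence $M_\e(c,b+d)$ is inert, and $T\cong M_\e(c,b+d)[1]$.

Suppose that $c\ge n$. Then $b\le h-1$ and $d>c-b\ge h+1$, so $b<d$. Hence $M_\e(c-d,b)$ is inert, and $T\cong M_\e(c-d,b)[-1]$.

In both cases $d\ge h+2$, which means $n\le2d-3$.
\end{proof}

\begin{thm}\label{thm.main}
Let $n\ge2$ and $A=A_q$.
\begin{enumerate}
\item If $q$ is of tree type, then $\Db(\qgr A)$ has a full exceptional sequence of length $n-d+(d-1)2^{n-1}$.
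\item If $q=q_\zeta$, then \eqref{eq.T} is a full strong exceptional sequence in $\uCM(A)$.
\item Let $q=q_\zeta$ and $d\le n$. Write each member $T$ of \eqref{eq.T} as $M_T[s_T]$ according to Lemma \ref{lem.choice}, with $M_T=T$ and $s_T=0$ if $T$ is good. Then the objects
\[ \cA(-i)\quad(0\le i<n-d)\qquad\text{and}\qquad \pi M_T[s_T], \]
ordered by decreasing weight of $A(-i)$ and $T$, form a full strong exceptional sequence in $\Db(\qgr A)$. Hence $\Db(\qgr A)\cong\Db(\fmod\Lambda)$, where $\Lambda$ is the endomorphism algebra of their direct sum.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For one variable, $\qgr\Gamma=0$ and $\uCM(\Gamma)$ has a full exceptional sequence of length $d-1$. Existence follows by induction from Lemma \ref{lem.sw} and Proposition \ref{prop.ind}. The length is the rank of the Grothendieck group, which is given by Proposition \ref{prop.sod} and Theorem \ref{thm.O}.

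(2) This is Proposition \ref{prop.CM}.

(3) Let $U=\pi M[s]$ and $U'=\pi M'[s']$ be two of the objects. By Lemma \ref{lem.good},
\[ \Hom(U,U'[p])\cong\Ext^{p+s'-s}(M,M'). \]
This embeds in $\uHom_A(M[s],M'[s'+p])$ unless $p+s'-s=0$ and neither module is inert. In the excepted case $s=s'=p=0$. So Proposition \ref{prop.CM} gives $\Hom(U,U'[p])=0$ for $p\ne0$. Also $\End(U)=k$, since $M$ is cyclic.

Consider a nonzero morphism $U\to U'$ between distinct objects. If it is nonzero in $\uCM(A)$, it lowers the weight by Proposition \ref{prop.CM}. Otherwise $s=s'=0$, and it is a map $M_\delta(b,c)\to M_\e(b',c')$ factoring through a free module. Then \eqref{eq.fac} gives
\[ b+c\ \ge\ 2c-d\ \ge\ 2b'+d\ \ge\ b'+c'. \]
Equality throughout would make both modules equal to $A(-b)$. So the weight drops in this case too, and the sequence is exceptional and strong.

For fullness, let $\sU\subset\Db(\grmod A)$ be the triangulated subcategory generated by the $M_T$ and the $A(-i)$ with $0\le i<a$. Start with $M=M_T$. For $i=a-1,\dots,0$ in turn, replace $M$ by the cocone of
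\[ M\to\Hom^\bullet(M,A(-i))^*\otimes A(-i). \]
We have \eqref{eq.dual}, and $\Hom^\bullet(A(-i),A(-i'))=0$ for $i'>i$. Hence the result lies in $\sU\cap\sT$. It is isomorphic to $M_T$ in $\uCM(A)$. By (2) and the equivalence $\sT\cong\uCM(A)$, these objects generate $\sT$. Thus $\sT\subset\sU$, and the sequence is full by Theorem \ref{thm.O}(1). The last assertion is the usual tilting equivalence \cite{Bo}.
\end{proof}

\begin{ex}
Let $d=3$ and $n=4$. The skew cubic surface $A=A_{q_\zeta}$ has a full strong exceptional sequence of length $17$. It consists of $\cA$ and, for $\e\in\{0,1\}^3$, the objects
\[ \pi(A/\ell_\e A)(-\lceil|\e|/2\rceil)\qquad\text{and}\qquad\pi(A/\ell_\e^2A)(-\lfloor|\e|/2\rfloor). \]
\end{ex}

\subsection{A Converse}

We use the notation of Section \ref{sec.tw}.

\begin{lem}\label{lem.obs}
Suppose that $L_0$ contains the class of a vector $u$ of positive integers with $\sum u_i=d$. Then $\Db(\qgr A_q)$ has no full exceptional sequence.
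\end{lem}

\begin{proof}
Suppose it has one. The rank of $\cA$ on $X$ is invertible in $k$, so the same holds for some member $E$ of the sequence. The composite of the unit $\cO_X\to\RHom_X(E,E)$ with the trace is multiplication by this rank. Hence $H^{n-2}(X,\cO_X)^H$ embeds in $\Hom(E,E[n-2])=0$. But $H^{n-2}(X,\cO_X)\cong H^{n-1}(\PP^{n-1},f\cdot\cO(-d))$ contains the nonzero $H$-invariant \v Cech class $f/(x_1^{u_1}\cdots x_n^{u_n})$.
\end{proof}

We need the terminal lemma of White and Morrison--Stevens \cite{MS}. Let $u_1,\dots,u_4$ be units modulo $d$ such that, for every $0<r<d$, the least positive residues of $ru_1,\dots,ru_4$ add up to $2d$. The lemma says that the $u_i$ split into two pairs, each with sum $0$ modulo $d$.

\begin{thm}\label{thm.conv}
Let $n\ge3$. Assume that $d=3$, or that $d$ is odd and $n\le4$. The following are equivalent.
\begin{enumerate}
\item $q$ is of tree type.
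\item $\Db(\qgr A_{q|_I})$ has a full exceptional sequence whenever $|I|\ge3$.
\end{enumerate}
If $d=3$ and these hold, then $q$ is switching equivalent to $q_\zeta$, and the sequences in {\rm(2)} can be chosen strong.
\end{thm}

\begin{proof}
Deleting an index from a splitting of $q'$ gives either $q'$ or a splitting of a principal submatrix of $q'$. So tree type passes to principal submatrices, and (1) implies (2).

Assume (2). For distinct $i,j,l$, let $e$ be the order of $q_{ij}q_{jl}q_{li}$. For the corresponding $3\times3$ submatrix we have $L_0=eL$. If $e<d$, then $d/e\ge3$, and the vector $(e,e,d-2e)$ contradicts Lemma \ref{lem.obs}. So all these triple products are primitive. Normalize $q_{in}=1$ for all $i$. Then $q_{ij}$ is primitive for distinct $i,j<n$. If $n=3$, then $q$ is, up to permutation, a splitting of a $2\times2$ matrix. Every $2\times2$ matrix is switching equivalent to $q_\zeta$, so (1) holds.

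Let $d=3$. Write $i\prec j$ if $q_{ji}=\zeta$. This tournament on $\{1,\dots,n-1\}$ has no $3$-cycle, because a $3$-cycle would have triple product $1$. So it is a total order, and $q$ is switching equivalent to $q_\zeta$. Theorem \ref{thm.main}(3) then applies to every $q|_I$ with $|I|\ge3$.

Let $n=4$, and write $q_{ij}=\zeta^{m_{ij}}$. The vector
\[ u=(m_{23},\ m_{31},\ m_{12},\ -m_{12}-m_{23}-m_{31}) \]
lies in $L_0$, and its entries are units. For $0<r<d$, the residues of the entries of $ru$ add up to $d$, $2d$ or $3d$. Lemma \ref{lem.obs}, applied to $\pm ru$, excludes $d$ and $3d$. By the terminal lemma we may permute $1,2,3$ so that $m_{13}=m_{23}$. Then $x_1$ and $x_2$ have the same relations with $x_3$ and $x_4$. So, up to permutation, $q$ is a splitting of $q|_{\{1,3,4\}}$, which is of tree type.
\end{proof}

The commutative Fermat cubic surface shows that the proper subsets $I$ cannot be omitted from (2).

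\section{Classification for Arbitrary $n$}

Let $n\ge3$. We use the notation of Section \ref{sec.tw} and work in $\Db(\coh\cR)$. Primes denote the data attached to a second matrix $q'$ of size $n'\ge3$. We first recover $Z$ in codimension one, together with the ramification of $\rho$ and the Brauer class of $\cR$. We then recover $X$, $H$ and $\alpha$.

For objects $E,F$, let $g(E,F)$ be the least integer $j\ge0$ such that
\[ \dim\Hom^\bullet(E,\mathbb S^mF)=O(|m|^j)\qquad\text{as }|m|\to\infty. \]
Exact equivalences commute with Serre functors, so they preserve $g$.

\begin{lem}\label{lem.growth}
If $n=d$, then $g(E,F)=0$. If $n\ne d$ and $s=\dim(\Supp E\cap\Supp F)$, then $g(E,F)\le\max(s,0)$, with equality when $s\ge n-3$.
\end{lem}

\begin{proof}
The complex $\cG=\RHom_X(E,F)$ is $H$-equivariant, with support $\Supp E\cap\Supp F$. The dimension in question is that of $\mathbb H^\bullet(X,\cG\otimes\omega_X^m)^H$. Since $\omega_X\cong\cO_X(d-n)$, the upper bounds follow.

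Let $n\ne d$ and $s\ge n-3$. When $\omega_X^m$ is sufficiently ample, the dimension equals $\sum_p\dim H^0(X,\cH^p(\cG)\otimes\omega_X^m)^H$. Choose an $s$-dimensional component $Y$ of the support of some $\cH^p(\cG)$. Either $Y=X$ or $Y$ is a divisor. The inertia group of $Y$ is trivial in the first case. In the second, it acts faithfully on the normal line of $Y$, hence on the fibre of $\omega_X$.

So for some $m_0$, the stalk of $\cH^p(\cG)\otimes\omega_X^{m_0}$ at the generic point of $Y$ has nonzero inertia invariants. By Galois descent, the support of $(\rho_*(\cH^p(\cG)\otimes\omega_X^{m_0}))^H$ contains $\rho(Y)$. The bundle $\omega_X^{|H|}$ descends to an ample or anti-ample line bundle on $Z$. This gives growth of order $|m|^s$ along a progression $m\equiv m_0\pmod{|H|}$.
\end{proof}

Let $\eta$ be the generic point of $Z$, and put $K=k(Z)$. For a point $\xi\in Z$ of codimension one, let $e_\xi$ be the ramification index of $\rho$ over $\xi$. Write $\cR_\xi=O\rtimes_\alpha H$, where $O=(\rho_*\cO_X)_\xi$ is a semilocal Dedekind domain. The centre of $\cR_\xi$ is $\cO_{Z,\xi}$.

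Since $|H|$ is invertible, finitely generated torsion-free $\cR_\xi$-modules are projective, and $\rad\cR_\xi=(\rad O)\cR_\xi$. Thus $\cR_\xi$ is hereditary, and $e_\xi$ is the Loewy length of $\cR_\xi/\mathfrak m_\xi\cR_\xi$. In particular, $e_\xi$ is a Morita invariant of $\cR_\xi$.

\begin{lem}\label{lem.codim}
Suppose that $n\ne d$ and that $\Phi\colon\Db(\coh\cR)\to\Db(\coh\cR')$ is an exact equivalence. Then $n'=n$. If $n\ge4$, there are a $k$-isomorphism $\iota\colon K\to K'$ and a bijection $\xi\mapsto\xi'$ of points of codimension one such that
\[ \iota(\cO_{Z,\xi})=\cO_{Z',\xi'},\qquad e_\xi=e_{\xi'},\qquad \iota_*[\cR_\eta]=[\cR'_{\eta'}]\in\operatorname{Br}K'. \]
\end{lem}

\begin{proof}
By Lemma \ref{lem.growth}, the maximum of $g$ is $n-2>0$. Hence $n'\ne d$ and $n'=n$. Moreover, $E_\eta=0$ if and only if $g(E,E)<n-2$. We call such objects torsion; $\Phi$ preserves them.

Let $n\ge4$. For a torsion object $E$, let $D(E)$ be the finite set of $\xi$ with $E_\xi\ne0$. Every singleton occurs as such a set. By Lemma \ref{lem.growth}, $D(E)$ meets $D(F)$ if and only if $g(E,F)=n-3$. Also, $D(E)\subset D(F)$ if and only if every $D(E')$ meeting $D(E)$ meets $D(F)$. So $\Phi$ preserves these inclusions. Passing to minimal nonempty sets, we get a bijection $\xi\mapsto\xi'$ such that $E_\xi=0$ if and only if $(\Phi E)_{\xi'}=0$.

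By \cite[Theorem 3.2]{Miy}, the quotient of $\Db(\coh\cR)$ by the objects vanishing at a point $z$ is $\Db(\fmod\cR_z)$. Thus $\Phi$ induces equivalences
\[ \Db(\fmod\cR_\xi)\cong\Db(\fmod\cR'_{\xi'}),\qquad\Db(\fmod\cR_\eta)\cong\Db(\fmod\cR'_{\eta'}), \]
compatible with localization. Put $P=\Phi(\cR)$. The complex $P_{\eta'}$ over the simple algebra $\cR'_{\eta'}$ has no self-extensions in nonzero degrees. After a translation, it therefore lies in degree $0$.

The complex $P_{\xi'}$ is a direct sum of translates of projective modules and torsion modules. No nonzero summand of $\cR_\xi$ vanishes at $\eta$, so the same is true of $P_{\xi'}$. Hence $P_{\xi'}$ is a projective module in degree $0$. It generates the derived category, so it is a progenerator.

We obtain an isomorphism $\cR_\eta\cong\End(P_{\eta'})^{\mathrm{op}}$ that restricts to $\cR_\xi\cong\End(P_{\xi'})^{\mathrm{op}}$ for every $\xi$. Let $\iota$ be the induced map on centres. The three assertions follow from Morita invariance.
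\end{proof}

\begin{thm}\label{thm.class}
Let $n,n'\ge3$. Assume that $d=2$, or that $n\ge5$ and $n\ne d$. The following are equivalent.
\begin{enumerate}
\item $q$ and $q'$ are switching equivalent.
\item $\GrMod A_q\cong\GrMod A_{q'}$.
\item $\qgr A_q\cong\qgr A_{q'}$.
\item $\Db(\qgr A_q)\cong\Db(\qgr A_{q'})$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem.sw} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Assume (4). By Lemma \ref{lem.codim}, $n=n'$. The cases $d=2$, $n\le4$ are Theorem \ref{thm.U}(2), so let $n\ge5$. By the Grothendieck--Lefschetz theorems \cite[Expos\'e XII]{SGA2}, $X$ and $X'$ are simply connected, and their Picard groups are freely generated by $\cO(1)$.

\emph{Step 1: the covering.} Identify $K$ with $K'$ by $\iota$, and embed $k(X)$ and $k(X')$ in an algebraic closure of $K$. Both are Galois over $K$, of degree invertible in $k$, with the same ramification index over each $\xi$. By Abhyankar's lemma, their compositum is unramified over every prime divisor of $X$. By purity of the branch locus, the normalization of $X$ in the compositum is \'etale over $X$ (see \cite[Expos\'e X, Section 3]{SGA1} for both results). As $X$ is simply connected, $k(X')\subset k(X)$. By symmetry the two fields coincide. This identifies the Galois groups $H$ and $H'$.

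\emph{Step 2: the group.} The prime divisors of $X$ and of $X'$ define the same valuations, namely the extensions of the valuations $\xi$. So $X$ and $X'$ have the same divisors, class group and complete linear systems. In both cases, $\cO(1)$ is the effective generator of the class group. The birational map $X\dashrightarrow X'$ is therefore induced by an $H$-equivariant linear automorphism of $\PP^{n-1}$.

The two systems of coordinates are then two eigenbases for the preimage of $H$ in $\mathrm{GL}_n(k)$. Their characters agree up to a permutation. After permuting the variables of $A_{q'}$, the identification of $H$ with $H'$ becomes an equality of subgroups of $G$.

\emph{Step 3: the cocycle.} The crossed products $\cR_\eta$ and $\cR'_\eta$ have the same Brauer class. The map $H^2(H,k(X)^\times)\to\operatorname{Br}K$ is injective, so $\alpha/\alpha'$ is the coboundary of a family $b_h\in k(X)^\times$. Then $h\mapsto\dv b_h$ is a $1$-cocycle with values in the group of divisors of $X$. This group is a permutation module, so its $H^1$ vanishes. Hence $\dv b_h=hD-D$ for some divisor $D$.

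The hyperplane section $D_0=\{x_1=0\}$ is $H$-invariant and generates the Picard group. Write $D=rD_0+\dv\varphi$. The functions $b_h\varphi/h(\varphi)$ have zero divisor, so they are constants, and their coboundary is still $\alpha/\alpha'$. Thus $[\alpha]=[\alpha']$ in $H^2(H,k^\times)$. By Lemma \ref{lem.tw}, $\beta=\beta'$, and (1) follows.
\end{proof}

For $d=2$, the derived equivalence classes of $(\pm1)$-skew quadrics in $n\ge3$ variables therefore correspond bijectively to the switching classes of graphs on $n$ vertices. For $n=3,\dots,8$ their numbers are $2,3,7,16,54,243$ (see the table in \cite{HU1}).

\begin{rem}\label{rem.sharp}
Theorem \ref{thm.class} fails for $n=3,4$ in general. Take $A=A_{q_\zeta}$ with $n=3$ or $4$. The group $H$ has order $d^2$ and does not depend on $\zeta$, so $\cA$ has rank $d$ on $X$. Let $\ell=\ell_\e$. The filtration of $A$ by the ideals $\ell^iA$ has $d$ factors, each a degree shift of $A/\ell A$. Rank is proportional to multiplicity, so $\pi(A/\ell A)$ has rank one.

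Its double dual on $X$ is an $\alpha$-twisted equivariant line bundle. Tensoring with the inverse of this bundle identifies $\qgr A$ with the category of ordinary $H$-equivariant coherent sheaves on $X$. Hence $\qgr A$ does not depend on $\zeta$.

On the other hand, the triple products $q_{ij}q_{jl}q_{li}$ of $q_\zeta$, for distinct $i,j,l$, are $\zeta^{\pm1}$, and they are invariant under switching. So for $d=5$ the matrices $q_\zeta$ and $q_{\zeta^2}$ are not switching equivalent.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994).

\bibitem{BL} D. Berenstein and R. G. Leigh, \emph{Non-commutative Calabi--Yau manifolds}, Phys. Lett. B 499 (2001).

\bibitem{Bo} A. I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990).

\bibitem{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).

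\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CLW} X. Chen, H. Li and Q. Wu, \emph{Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities}, arXiv:2611.41164.

\bibitem{CKMW} A. Conner, E. Kirkman, W. F. Moore and C. Walton, \emph{Noncommutative Kn\"orrer periodicity and noncommutative Kleinian singularities}, J. Algebra 540 (2019).

\bibitem{FU} M. Futaki and K. Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. 17 (2011).

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

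\bibitem{HIMO} M. Herschend, O. Iyama, H. Minamoto and S. Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).

\bibitem{HU1} A. Higashitani and K. Ueyama, \emph{Combinatorial classification of $(\pm1)$-skew projective spaces}, arXiv:2107.12927.

\bibitem{HU2} A. Higashitani and K. Ueyama, \emph{Combinatorics of graded module categories over skew polynomial algebras at roots of unity}, arXiv:2409.10904.

\bibitem{IKU} O. Iyama, Y. Kimura and K. Ueyama, \emph{Cohen--Macaulay representations of Artin--Schelter Gorenstein algebras of dimension one}, arXiv:2404.05925.

\bibitem{Jo} P. J{\o}rgensen, \emph{Local cohomology for non-commutative graded algebras}, Comm. Algebra 25 (1997).

\bibitem{Kan} A. Kanazawa, \emph{Non-commutative projective Calabi--Yau schemes}, J. Pure Appl. Algebra 219 (2015).

\bibitem{Kap} M. M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

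\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem{Miy} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem{Miz} Y. Mizuno, \emph{Bondal--Orlov's reconstruction theorem in noncommutative projective geometry}, arXiv:2411.07813.

\bibitem{MS} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009; numbering as in arXiv:math/0503632.

\bibitem{Ue} K. Ueyama, \emph{Derived categories of skew quadric hypersurfaces}, Israel J. Math. 253 (2023); arXiv:2008.02255.

\bibitem{Zh} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996).

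\end{thebibliography}

\end{document}
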